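\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\spn}[1]{\langle#1\rangle}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of the Soliton Solutions to the Curve Shortening Flow on the $n$-dimensional hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solitons of the curve shortening flow on $\Hn$, for every $n\geq2$ and every Killing field. After a correction by the flow of the Killing field, each end of a soliton converges to a point of the sphere at infinity. We prove that the two points so obtained are distinct, and that every pair of distinct points comes from exactly one soliton. The curvature decays exponentially at an end whose point is fixed by the flow. At any other end it tends to $1$, and we compute the next term of its expansion. We also prove that solitons are properly embedded in every Hadamard manifold.
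\end{abstract}

\section{Introduction}

Let $M$ be a Riemannian manifold. A family of curves $\hat X^t:I\to M$ solves the {\it Curve Shortening Flow} (CSF) if
\begin{equation}\label{csf}
\Big(\frac{\partial}{\partial t}\hat X^t\Big)^{\perp}=\hat\kappa^t,
\end{equation}
where $\hat\kappa^t$ is the curvature vector of $\hat X^t$ and $\perp$ denotes the component normal to the curve. The behaviour of closed embedded curves was determined by Gage and Hamilton \cite{GH} and Grayson \cite{G1} in the plane, and by Grayson \cite{G2} on surfaces.

The solutions that move by isometries of $M$ are called {\it solitons}. Halldorsson \cite{H} classified them in $\R^2$, together with the other self-similar solutions, and Altschuler, Altschuler, Angenent and Wu \cite{AAAW} studied them in $\R^n$. Dos Reis and Tenenblat \cite{RT} treated the sphere $\mathbb S^2$.

On the hyperbolic plane, da Silva and Tenenblat \cite{ST} proved that each nonzero Killing field has a 2-parameter family of solitons. They showed that these curves are defined on $\R$ and embedded, and that the signed curvature tends to $-1$, $0$ or $1$ at each end. Woolgar and Xie \cite{WX} independently obtained such a description, including proper embeddedness and several conditions that exclude the limit $0$. They also point to applications of the flow of curves in space forms of higher dimension. Further solutions on $\mathbb H^2$ are discussed by Krznari\'c and L\'opez \cite{KL}. The analysis in \cite{ST} and \cite{WX} rests on a system of three scalar equations that is special to surfaces. We are not aware of a corresponding result on $\Hn$ for $n\geq3$.

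In this paper, we extend the theorem of \cite{ST} to all dimensions, and we replace the qualitative description by a classification: the solitons of a given Killing field correspond bijectively to the pairs of distinct points at infinity. This existence and uniqueness statement appears to be new also for $n=2$. Embeddedness is proved in every Hadamard manifold.

Two ingredients come from earlier work. The monotone function $f$ of Lemma \ref{basic} is, on $\mathbb H^2$ and up to a constant factor, the function $\eta$ of \cite{ST}. Moreover, the soliton equation is the equation of a Gaussian thermostat, whose trajectories Wojtkowski \cite{W1,W2} studied as geodesics of a Weyl connection. Lemma \ref{jac} is a form of his linearized equations and of his formula for the Weyl sectional curvature \cite[(3.4), (3.5)]{W2}, specialized to Killing fields. We include a direct proof.

\section{Main Results}

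Let $M$ be a Hadamard manifold of dimension $n\geq 2$, i.e., a complete simply connected manifold with sectional curvature $\sec\leq0$. For a curve $X(s)$ parametrized by arc length, we write $T=X'$, $\kappa=\nabla_TT$ and $k=|\kappa|$.

Suppose that $\hat X^t=\varphi_t\circ X$ solves \eqref{csf}, where $\varphi_t$ is a smooth family of isometries with $\varphi_0=Id$. Setting $t=0$ gives $\kappa=K^\perp$, where $K=\partial_t\varphi_t|_{t=0}$ is a Killing field. Conversely, if $\kappa=K^\perp$ and $\varphi_t$ is the flow of the Killing field $K$, then $\varphi_t\circ X$ solves \eqref{csf}, because $\varphi_t$ preserves $K$. From now on we fix a Killing field $K$, with flow $\varphi_t$.

\begin{definition}\rm
A {\it soliton} is a maximal solution $X(s)$, parametrized by arc length, of
\begin{equation}\label{sol}
\nabla_TT=K-fT,\qquad f=\spn{K,T}.
\end{equation}
Its restrictions to intervals and half-lines are called {\it soliton arcs} and {\it soliton rays}.
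\end{definition}

Each unit tangent vector of $M$ determines one soliton. If $X(s)$ is a soliton, then so is $X(-s)$, with $f(s)$ replaced by $-f(-s)$.

\begin{theorem}\label{t1}
On any Hadamard manifold, every soliton is defined on $\R$ and is properly embedded. Two distinct points are joined by at most one soliton arc. If $\sec\leq-b^2<0$, then they are joined by exactly one.
\end{theorem}

The last assertion fails in $\R^2$. For $K=(0,1)$ the solitons are the vertical lines and the translates of $y=-\log\cos x$, and none of them joins $(0,0)$ to $(\pi,0)$.

We now take $M=\Hn=\{x\in\R^{n+1}_1:\spn{x,x}=-1,\ x_0>0\}$, where $\spn{u,v}=-u_0v_0+u_1v_1+\dots+u_nv_n$. Then $K(x)=Ax$ and $\varphi_t=e^{tA}$, with $A\in\mathfrak o_1(n+1)$. The map $\pi(v)=(v_1,\dots,v_n)/v_0$ identifies $\Hn$ with the open unit ball (the Klein model), and the null directions with the sphere at infinity $\Sn$.

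Let $\Fix\subset\Sn$ be the set of points fixed by all the $\varphi_t$. For a null vector $\xi$, the vector $A\xi$ is orthogonal to $\xi$. Hence $\spn{A\xi,A\xi}\geq0$, with equality if, and only if, $\pi(\xi)\in\Fix$. Thus each $\omega\in\Sn\setminus\Fix$ is represented by a unique null vector $\xi$ with $\xi_0>0$ and $\spn{A\xi,A\xi}=1$, which we call the {\it normalized vector} of $\omega$.

The usual limits at infinity cannot classify solitons. For a rotation of $\mathbb H^2$, for instance, every end spirals towards the whole circle. We therefore unwind the curves by the map
\begin{equation}\label{psi}
\Psi(x)=\varphi_{-\log W(x)}(x),\qquad W=\sqrt{1+|K|^2}.
\end{equation}
Since $W$ is invariant under the flow, $\Psi$ is a diffeomorphism of $\Hn$, with inverse $x\mapsto\varphi_{\log W(x)}(x)$.

\begin{theorem}\label{t2}
For every soliton $X$ on $\Hn$, the limits
$$\omega_\pm(X)=\lim_{s\to\pm\infty}\pi\big(\Psi(X(s))\big)$$
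exist and belong to $\Sn$. As $s\to+\infty$, the following holds.
\begin{itemize}
\item[i)] If $\omega_+(X)\in\Fix$, then $k(s)\to0$ exponentially, and $X([0,\infty))$ is at finite Hausdorff distance from a geodesic ray ending at $\omega_+(X)$.
\item[ii)] If $\omega_+(X)\notin\Fix$ and $\xi$ is its normalized vector, then
$$X(s)=s\,e^{(\log s)A}\big(\xi+o(1)\big),\qquad k(s)=1+\frac{1+\spn{A^2\xi,A^2\xi}}{2s^2}+o(s^{-2}).$$
\end{itemize}
The other end is described by applying this to $X(-s)$.
\end{theorem}

Let $\mathcal S$ be the space of oriented solitons modulo translations of $s$, with the quotient topology from the unit tangent bundle. Our main result is the following.

\begin{theorem}\label{t3}
For every $n\geq2$ and every Killing field on $\Hn$, the map $X\mapsto(\omega_-(X),\omega_+(X))$ is a homeomorphism from $\mathcal S$ onto
$$\mathcal P=\{(\omega_1,\omega_2)\in\Sn\times\Sn:\ \omega_1\neq\omega_2\}.$$
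Moreover, for each $p\in\Hn$ and $\omega\in\Sn$, there is exactly one soliton with $X(0)=p$ and $\omega_+(X)=\omega$.
\end{theorem}

In particular, the solitons form a $(2n-2)$-parameter family. For $n=2$, Theorems \ref{t1}--\ref{t3} contain the theorem of \cite{ST} recalled above.

\section{Proofs of the main results}

We begin on an arbitrary Hadamard manifold. We denote by $D$ the normal connection along a soliton and by $F$ a primitive of $f$.

\begin{lemma}\label{basic}
Every soliton is defined on $\R$ and satisfies
\begin{equation}\label{b1}
f'=k^2=|K|^2-f^2,\qquad D\kappa+f\kappa=\nabla_TK.
\end{equation}
\end{lemma}

\begin{proof}
On a bounded interval, $(X,T)$ stays in a compact subset of the unit tangent bundle, so the solution extends. Since $\nabla K$ is skew-symmetric, $f'=\spn{K,\kappa}=k^2$. The last identity is the normal part of the derivative of $\kappa=K-fT$.
\end{proof}

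Consider a smooth family $X_t$ of solitons. Write $V=\partial_tX_t=J+\lambda T$, with $J\perp T$. Since $|T|=1$, we have $\lambda'=\spn{J,\kappa}$ and $\nabla_tT=DJ+\lambda\kappa$. Differentiating \eqref{sol} in $t$ and taking normal parts, we get
$$D(DJ+\lambda\kappa)+R(J,T)T=(\nabla_JK)^\perp+\lambda\nabla_TK-f(DJ+\lambda\kappa).$$
By \eqref{b1}, this reduces to
\begin{equation}\label{jeq}
D^2J+fDJ+\spn{J,\kappa}\kappa+R(J,T)T-(\nabla_JK)^\perp=0.
\end{equation}
We call the normal solutions of \eqref{jeq} {\it Jacobi fields}. The family $\varphi_t\circ X$ shows that $\kappa$ is one of them.

\begin{lemma}\label{jac}
Assume $\sec\leq-b^2\leq0$. Let $J\not\equiv0$ be a Jacobi field, $j=|J|$ and $h=j'+fj$. Then $h'\geq b^2j$ where $J\neq0$, and $h$ jumps upwards at the zeros of $J$. In particular, $J$ vanishes at most once, and $h>0$ after a zero of $J$.
\end{lemma}

\begin{proof}
Where $J\neq0$, we have $jj''\geq\spn{D^2J,J}$. Using \eqref{jeq} and $\spn{\nabla_JK,J}=0$, we obtain $j''\geq-fj'-k^2j+b^2j$. Since $f'=k^2$, this is $h'\geq b^2j$. At a zero of $J$ we have $DJ\neq0$, and $h$ jumps from $-|DJ|$ to $|DJ|$. After that point $(e^Fj)'=e^Fh>0$, so there is no other zero.
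\end{proof}

In what follows, differential inequalities involving $h$ are understood in the sense of distributions.

\begin{lemma}\label{decay}
Assume $\sec\leq-1$. Let $X:[0,L]\to M$ be a soliton arc such that $|K|+|\nabla K|\leq R$ at both endpoints, and let $\varepsilon=1/(1+R)$. Then
\begin{equation}\label{dec}
k(s)\leq R(1+R)\big(e^{-\varepsilon s}+e^{-\varepsilon(L-s)}\big),\qquad d(X(s_1),X(s_2))\geq\tfrac12|s_1-s_2|-C_R,
\end{equation}
where $C_R$ depends only on $R$.
\end{lemma}

\begin{proof}
We may assume $\kappa\not\equiv0$. As $f$ is monotone, $|f|\leq R$ on $[0,L]$. Apply Lemma \ref{jac} to $J=\kappa$. From $h'\geq k$, $k'=h-fk$ and $1-\varepsilon R\geq\varepsilon^2$, we get
$$(\varepsilon k+h)'\geq\varepsilon(\varepsilon k+h),\qquad(\varepsilon k-h)'\leq-\varepsilon(\varepsilon k-h).$$
At the endpoints, $k\leq R$ and $|h|\leq|\nabla_TK|\leq R$, by \eqref{b1}. Hence $\varepsilon k+h\leq2Re^{-\varepsilon(L-s)}$ and $\varepsilon k-h\leq2Re^{-\varepsilon s}$. Adding these gives the first inequality.

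Thus $k\leq1/2$ on $[L_0,L-L_0]$, where $L_0$ depends only on $R$. For $s_1<s$ in this interval, let $r(s)=d(X(s_1),X(s))$. The Hessian comparison theorem gives
$$r''\geq(1-r'^2)-k\sqrt{1-r'^2},$$
and the right hand side is positive when $r'=1/2$. Since $r'$ starts at $1$, it stays above $1/2$. The second inequality follows, with $C_R=3L_0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.} For a unit vector $u\in T_pM$ and $s\geq0$, let $E_p(su)=X(s)$, where $X$ is the soliton with $X(0)=p$ and $T(0)=u$. The map $E_p$ is smooth away from $0$. In local coordinates,
$$E_p(v)=p+v+|v|^2H(p,v/|v|,|v|),$$
with $H$ smooth. Hence $E_p(v)$ is of class $C^1$ in $(p,v)$, and $dE_p=Id$ at $v=0$. At $su\neq0$, the radial derivative of $E_p$ is $T(s)$. The derivative in a nonzero direction orthogonal to $u$ has normal part $J(s)$, where $J\not\equiv0$ is a Jacobi field with $J(0)=0$. By Lemma \ref{jac}, $J(s)\neq0$. Therefore $E_p$ is a local diffeomorphism, and so is
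$$\mathcal E:TM\to M\times M,\qquad\mathcal E(p,v)=(p,E_p(v)).$$

Suppose first that $\sec\leq-b^2<0$. Multiplying the metric by $b^2$ and $K$ by $b^{-2}$, we may take $b=1$. By Lemma \ref{decay}, the soliton arcs with endpoints in a given compact set have bounded length. So $E_p$ is proper, and hence a covering map. Since $M$ is simply connected, $E_p$ is bijective.

In the general case, consider on $\R\times M$ the metrics $dz^2+e^{2bz}\spn{\,,\,}$, $b\geq0$. They are Hadamard metrics with $\sec\leq-b^2$, and $K$ is a Killing field for each of them. Let $E^b$ be the corresponding maps at the point $(0,p)$. Then $E^b$ is injective for $b>0$, the map $E^0$ is a local diffeomorphism, and $E^b\to E^0$ locally uniformly as $b\to0$. Suppose that $E^0(v_1)=E^0(v_2)=q$, with $v_1\neq v_2$. Take disjoint closed balls around $v_1$ and $v_2$ on which $E^0$ is an embedding. By the stability of the Brouwer degree, $E^b$ takes the value $q$ in both balls when $b$ is small, which is a contradiction. So $E^0$ is injective, and so is its restriction $E_p$ to $T_pM$.

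It follows that solitons are injective and that two points are joined by at most one arc. Moreover, $\mathcal E$ is a homeomorphism onto an open set. If a soliton were not proper, we could find, after possibly reversing it, a sequence with $s_{i+1}-s_i\to\infty$ and $X(s_i)\to q\in M$. Then
$$\mathcal E\big(X(s_i),(s_{i+1}-s_i)T(s_i)\big)\to(q,q)=\mathcal E(q,0),$$
which forces $s_{i+1}-s_i\to0$. This contradiction completes the proof. \hfill$\square$

\vspace{.15in}

For the rest of the section, $M=\Hn$ and $o=(1,0,\dots,0)$. Euclidean norms are denoted by $\|\cdot\|$, and $C$ denotes positive constants that depend only on $A$. Setting $\Lambda=Id+A$, equation \eqref{sol} becomes
\begin{equation}\label{lin}
X''+fX'=\Lambda X.
\end{equation}

\begin{lemma}\label{kill}
We have $|\nabla K|\leq CW$ and $|\nabla\log W|\leq C$. Along any soliton, the following holds.
\begin{itemize}
\item[i)] The function $w=\spn{AT,AT}$ satisfies $-C\leq w\leq k^2+C$.
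\item[ii)] Suppose that $|f|\leq R$ on an interval $I$. If $I$ has length at most $1$, then $\int_IW\,ds\leq1+R$. If $I$ has length at least $1$, then $W\leq C(1+R)$ on $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal basis of $T_x\Hn$. Computing the trace in the basis $x,e_1,\dots,e_n$, we find
$$\tr A^2=2|K|^2-\sum_{i,l}\spn{\nabla_{e_i}K,e_l}^2.$$
By skew-symmetry, $|\nabla_{e_1}K|^2\leq|K|^2-\frac12\tr A^2$. This gives the first two estimates.

{\it i)} Since $AT=\nabla_TK+fX$, we have $w=|\nabla_TK|^2-f^2\leq k^2-\frac12\tr A^2$. For the lower bound, note that $o+tT$ is null for two values $t_-<0<t_+$ with $t_+t_-=-1$. At these values,
$$P(t):=\spn{A(o+tT),A(o+tT)}\geq0.$$
Therefore $0\leq P(t_+)/t_+-P(t_-)/t_-=(t_+-t_-)\big(|K(o)|^2+w\big)$.

{\it ii)} If $I$ has length at most $1$, then $\int_IW^2=\int_I(1+f^2+f')\leq(1+R)^2$, and the first claim follows from the Cauchy--Schwarz inequality. The second claim follows from the first, because $W$ changes by a bounded factor on a unit interval.
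\end{proof}

The next proposition takes the place of the scalar system used in dimension two.

\begin{proposition}\label{sys}
Along a soliton, let $q=|K|^2$, $m=q'/2$, $\mu=m-f$ and $\nu=k^2-1$. Then $|m|\leq CkW$ and
\begin{equation}\label{s1}
m'+fm=w+q,\qquad\mu'+f\mu=w,\qquad\nu'+2f\nu=2\mu.
\end{equation}
\end{proposition}

\begin{proof}
We have $m=\spn{K,\nabla_TK}=\spn{\kappa,\nabla_TK}$, which gives the bound. Also $m=\spn{AX,AT}$. Differentiating this and using \eqref{lin} and $\spn{AX,A^2X}=0$, we get the first equation. The other two follow from it and from $f'=k^2=q-f^2$.
\end{proof}

\begin{lemma}\label{grow}
There is $R_0\geq4$, depending only on $A$, with the following property. If $f(s_0)\geq R_0$, then $k(s)\to1$ and $f(s)/s\to1$ as $s\to\infty$, and
\begin{equation}\label{int}
\int_{s_0}^\infty\frac{1+f'}{f^3}\,ds\leq\frac{C}{f(s_0)^2}.
\end{equation}
\end{lemma}

\begin{proof}
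Let $N=|\mu|+|\nu|$. By \eqref{s1} and Lemma \ref{kill} i), we have $N'\leq-\frac12fN+C$ wherever $f\geq4$. Suppose that $f(s-2)\geq4$, and let $f_1=f(s-1)$. Lemma \ref{kill} ii), applied on $[s-2,s-1]$, gives $N\leq CW^2\leq Cf_1^2$ at $s-1$. Integrating over $[s-1,s]$, we obtain
$$N(s)\leq Cf_1^2e^{-f_1/2}+C/f_1\leq C/f(s-2).$$
If $R_0$ is large, it follows that $f'=k^2\geq1/2$ for $s\geq s_0+2$. This implies \eqref{int} and $f\to\infty$. Consequently $N\to0$, so $k\to1$ and $f/s\to1$.
\end{proof}

We enlarge $R_0$ so that $R_0^2\geq4\|\Lambda\|$. The point of the next lemma is that its constant does not depend on the soliton.

\begin{lemma}\label{end}
Suppose that $f$ takes a value greater than or equal to $R_0$. Then $\omega_+(X)$ exists, it lies in $\Sn\setminus\Fix$, and
\begin{equation}\label{unif}
\|\pi(\Psi(X(s)))-\omega_+(X)\|\leq C/f(s)\qquad\text{whenever }f(s)\geq R_0.
\end{equation}
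Moreover, there is a primitive $\sigma$ of $1/f$ such that, as $s\to\infty$, the vector $Y=e^{-\sigma\Lambda}X$ satisfies
\begin{equation}\label{rate}
e^\sigma/s\to1,\qquad Y=\xi+O(s^{-2}),\qquad Y'=O(s^{-3}),
\end{equation}
where $\xi$ is the normalized vector of $\omega_+(X)$.
\end{lemma}

\begin{proof}
We work on the half-line where $f\geq R_0$, and $s_0$ denotes any of its points. Let $\sigma'=1/f$ and $\beta=m/q=(\log|K|)'$. By Proposition \ref{sys},
$$\beta^2\leq Ck^2/q\leq C,\qquad\beta'=1-f\beta+w/q-2\beta^2.$$
Hence
$$\Big(\log|K|+\frac\beta f-\sigma\Big)'=\frac1f\Big(\frac wq-2\beta^2\Big)-\frac{\beta f'}{f^2}.$$
Since $q\geq f^2$, the right hand side is bounded in absolute value by $C(1+f')/f^3+Cf'/f^2$. By \eqref{int}, its integral over $[s_0,\infty)$ converges absolutely and is at most $C/f(s_0)$. Also $0\leq\log W-\log|K|\leq f^{-2}$. So we can choose the additive constant in $\sigma$ in such a way that
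\begin{equation}\label{theta}
\theta:=\log W-\sigma\quad\text{satisfies}\quad|\theta|\leq C/f.
\end{equation}
As $W^2=1+k^2+f^2$, Lemma \ref{grow} gives $e^\sigma/s\to1$.

Substituting $X=e^{\sigma\Lambda}Y$ into \eqref{lin}, we get
$$Y''+\Big(f+\frac{2\Lambda}f\Big)Y'=\frac{f'\Lambda-\Lambda^2}{f^2}\,Y.$$
Therefore $\rho=\|Y'\|$ satisfies
\begin{equation}\label{rho}
\rho'\leq-\frac f2\rho+C\,\frac{1+f'}{f^2}\|Y\|,\qquad\text{and so}\qquad\Big(\frac{2\rho}f\Big)'+\rho\leq C\,\frac{1+f'}{f^3}\|Y\|.
\end{equation}
A unit vector $u$ tangent to $\Hn$ at $y$ satisfies $u_0^2\leq y_0^2-1$, that is, $\|u\|\leq\|y\|$. Applying this to $u=e^{-\sigma A}T$ and using $Y'=e^{-\sigma\Lambda}T-\Lambda Y/f$, we see that $\rho\leq C\|Y\|$. By \eqref{rho}, \eqref{int} and Gronwall's inequality for $\|Y\|+2\rho/f$, we have $\|Y\|\leq C\|Y(s_0)\|$ on $[s_0,\infty)$. Integrating \eqref{rho} once more gives $\int_{s_0}^\infty\rho\leq C\|Y(s_0)\|/f(s_0)$. Thus $Y$ converges to a vector $\xi$ with $\xi_0\geq0$, and
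\begin{equation}\label{Y}
\|Y(s_0)-\xi\|\leq C\|Y(s_0)\|/f(s_0).
\end{equation}
We have $\spn{\xi,\xi}=-\lim e^{-2\sigma}=0$ and $\spn{A\xi,A\xi}=\lim e^{-2\sigma}q=1$. So $\xi$ is the normalized vector of a point of $\Sn\setminus\Fix$.

Now $\Psi(X)=e^\sigma e^{-\theta A}Y$. For nonzero $v,\tilde v$ in the closed future cone, $\|\pi(v)-\pi(\tilde v)\|\leq C\|v-\tilde v\|/\|v\|$. Hence \eqref{theta} and \eqref{Y} give \eqref{unif}, with $\omega_+(X)=\pi(\xi)$.

Finally, for $\lambda>0$ and $l\geq0$, l'Hospital's rule applied to $e^{\lambda F}y/(e^{\lambda F}s^{-l-1})$ shows that
\begin{equation}\label{lh}
y'+\lambda fy=(c+o(1))s^{-l}\quad\Longrightarrow\quad y=(c/\lambda+o(1))s^{-l-1}.
\end{equation}
Since $f'$ and $Y$ are bounded, \eqref{rho} gives $\rho'+\frac12f\rho\leq O(s^{-2})$. By \eqref{lh} and comparison, $\rho=O(s^{-3})$. This proves \eqref{rate}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.} Suppose first that $f<R_0$ everywhere. Then $f$ is bounded on $[0,\infty)$, and so are $W$ and $|\nabla K|$, by Lemma \ref{kill}. Letting $L\to\infty$ in Lemma \ref{decay}, we see that $k$ decays exponentially and that $X|_{[0,\infty)}$ is a quasi-geodesic ray. Every quasi-geodesic ray in $\Hn$ is at finite Hausdorff distance from a geodesic ray \cite[III.H.1.7 and III.H.3.1]{BH}. Let $\omega$ be the endpoint of that ray. Since $|K|$ is bounded along $X|_{[0,\infty)}$, the map $\Psi$ and each $\varphi_t$ move its points by a bounded distance. Hence $\omega_+(X)=\omega\in\Fix$, and the conclusions of i) hold.

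Otherwise Lemma \ref{end} applies. Then $\omega_+(X)\notin\Fix$, and the expansion of $X$ follows from \eqref{rate}. Moreover, $fe^{-\sigma\Lambda}T=\Lambda Y+fY'\to\Lambda\xi$ and $e^\sigma/f\to1$. Therefore
$$w\to\spn{A\Lambda\xi,A\Lambda\xi}=1+\spn{A^2\xi,A^2\xi}=:c.$$
Applying \eqref{lh} to the last two equations of \eqref{s1}, we get $\mu=(c+o(1))/s$, and then $k^2-1=(c+o(1))/s^2$. These are the conclusions of ii). \hfill$\square$

\vspace{.15in}

We turn to Theorem \ref{t3}. The next lemma will show that the map $X\mapsto(\omega_-,\omega_+)$ is continuous and proper. The three lemmas after it will show that it is injective.

\begin{lemma}\label{diam}
For each $\varepsilon>0$, there is a compact set $Q\subset\Hn$ with the following property. If $X$ is a soliton, $I$ is an interval and $X(I)\cap Q=\emptyset$, then $\pi(\Psi(X(I)))$ has Euclidean diameter at most $\varepsilon$.
\end{lemma}

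\begin{proof}
By \eqref{unif}, there is $R\geq R_0$ such that the part of any soliton where $f\geq R$ has an image of diameter at most $\varepsilon/3$. The same holds for the part where $f\leq-R$, by reversal. It remains to consider the subinterval $I_0\subset I$ where $|f|\leq R$.

We claim that the part of $\Psi(X(I_0))$ inside the ball $B(o,r)$ has hyperbolic length at most $C_R(1+r)$, where $C_R$ depends only on $R$ and $A$. The speed of $\Psi\circ X$ is $|T-(\log W)'K|\leq CW$. If $I_0$ has length at most $1$, the claim follows from Lemma \ref{kill} ii). Otherwise, the same lemma bounds $W$ and $|\nabla K|$ on $I_0$ in terms of $R$. Then the speed of $\Psi\circ X$ and the distance $d(\Psi(X),X)$ are bounded in terms of $R$. By \eqref{dec}, the parameters $s\in I_0$ with $\Psi(X(s))\in B(o,r)$ lie in an interval of length $4r+C_R$. This proves the claim.

In the Klein model, the Euclidean length element is at most $1/\cosh d(o,\cdot)$ times the hyperbolic one. If $\Psi(X(I_0))$ avoids $B(o,r_0)$, with $r_0$ an integer, its Euclidean length is therefore at most $\sum_{l\geq r_0}C_R(l+2)/\cosh l$. This is less than $\varepsilon/3$ for large $r_0$. We take $Q=\Psi^{-1}\big(\overline{B(o,r_0)}\big)$.
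\end{proof}

We define the {\it weighted length} of a path $c:[0,1]\to\Hn$ to be $\int_0^1W(c)|\dot c|\,dt$. It is at least the length of $c$.

\begin{lemma}\label{close}
If $\omega_+(X)=\omega_+(\tilde X)$, then there are $s_i,\tilde s_i\to\infty$ such that the geodesic segments from $X(s_i)$ to $\tilde X(\tilde s_i)$ have bounded weighted length.
\end{lemma}

\begin{proof}
If the common point is in $\Fix$, the two rays are at finite Hausdorff distance and $W$ is bounded along them, by the proof of Theorem \ref{t2}. The result then follows from $|\nabla\log W|\leq C$.

Otherwise, both solitons satisfy \eqref{rate} with the same $\xi$. Choose $s_i$ and $\tilde s_i$ with $\sigma(s_i)=\tilde\sigma(\tilde s_i)=i$. The distance $d_i$ between the corresponding points satisfies
$$d_i^2\leq2(\cosh d_i-1)=\spn{X-\tilde X,X-\tilde X}=e^{2i}\spn{Y-\tilde Y,Y-\tilde Y}=O(e^{-2i}).$$
By \eqref{theta}, $W=O(e^i)$ along the segment.
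\end{proof}

\begin{lemma}\label{jgrow}
There is $\delta>0$, depending only on $A$, such that the following holds. If $J$ is a Jacobi field along a soliton arc $X:[0,L]\to\Hn$ and $J(0)=0$, then, for $0\leq s_*\leq L-1$,
$$|J(s_*)|\leq C\,W(X(s_*))\,W(X(L))\,|J(L)|\,\exp\Big(-\delta\int_{s_*}^{L-1}\frac{ds}{W}\Big).$$
\end{lemma}

\begin{proof}
We may assume $J\not\equiv0$. By Lemma \ref{jac}, $h$ is positive and increasing, and $h'\geq j$. Let $\varepsilon(s)=\delta/W(X(s))$. By Lemma \ref{kill}, we can fix $\delta\leq1$ so small that $\varepsilon^2+\varepsilon f-\varepsilon'\leq1$. Then $G=h+\varepsilon j$ satisfies
$$G'\geq\varepsilon h+(1+\varepsilon'-\varepsilon f)j\geq\varepsilon G.$$
Let $\ell=1/W(X(L))\leq1$. Then
$$\varepsilon(s_*)j(s_*)\leq G(s_*)\leq G(L-\ell)\exp\Big(-\delta\int_{s_*}^{L-1}\frac{ds}W\Big).$$
On $[L-\ell,L]$ we have $|f|\leq W\leq C/\ell$, so $F$ varies there by at most $C$. Integrating $(e^Fj)'=e^Fh$ over this interval, we obtain
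$$Cj(L)\geq j(L-\ell)+\ell\,h(L-\ell)\geq\ell\,G(L-\ell).$$
Combining the two estimates proves the lemma.
\end{proof}

\begin{lemma}\label{rigid}
Let $X$ be a soliton, and let $c_i^\pm:[0,1]\to\Hn$ be smooth paths of bounded weighted length with $c_i^\pm(0)=X(s_i^\pm)$. Assume that $s_i^+\to\infty$. Assume also that either $s_i^-\to-\infty$, or $s_i^-=-1$ and $c_i^-$ is constant for all $i$. Then $c_i^-(1)\neq c_i^+(1)$ for large $i$, and the distance from $X(0)$ to the soliton arc joining these two points tends to zero.
\end{lemma}

\begin{proof}
Let $p=X(0)$, $r=\frac12d(p,X(-1))>0$, and let $B$ be the closed ball of radius $r$ around $p$. Since $X$ is proper, the distance from $p$ to $c_i^+([0,1])$ tends to infinity. The same is true of $c_i^-$ in the first alternative. For large $i$, both paths therefore stay at distance at least $r$ from $B$.

Along any soliton ray $W=O(s)$, because $W$ is either bounded or asymptotic to $s$. Hence $\int_0^Lds/W$ increases to $\infty$ with $L$. This integral is continuous in the initial data, so by Dini's argument the divergence is uniform over the rays that start in $B$.

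Fix a large $i$. As long as $c_i^-(t)\neq c_i^+(t)$, let $X_t$ be the soliton arc from $c_i^-(t)$ to $c_i^+(t)$. It depends smoothly on $t$, since $\mathcal E$ is bijective and is a smooth local diffeomorphism off the zero section. By uniqueness, $X_0$ is an arc of $X$ through $p$. Write $\partial_tX_t=J_t+\lambda_tT$ as before. The values of $J_t$ at the endpoints are the normal parts of $\dot c_i^\pm(t)$. Define $p(t)=X_t(s(t))$ by $p(0)=p$ and $\dot s=-\lambda_t(s)$, so that $\dot p(t)=J_t(s(t))$.

While $p(t)\in B$, it stays at distance at least $r$ from the endpoints of $X_t$, and $X_t$ has length at least $2r$. By the continuity of $\mathcal E^{-1}$, the endpoints cannot merge. So the construction continues until $t=1$ or until $p(t)$ reaches $\partial B$.

By Lemma \ref{jac}, we can write $J_t=J_t^++J_t^-$, where $J_t^\pm$ is the Jacobi field that vanishes at $c_i^\mp(t)$ and agrees with $J_t$ at $c_i^\pm(t)$. In the second alternative $J^-_t=0$. Apply Lemma \ref{jgrow} to $J_t^+$, and to $J_t^-$ along the reversed arc. By the uniform divergence above, there are $\varepsilon_i\to0$ such that
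$$|\dot p(t)|\leq\varepsilon_i\Big(W(c_i^+(t))\,|\dot c_i^+(t)|+W(c_i^-(t))\,|\dot c_i^-(t)|\Big)$$
while $p(t)\in B$. Thus $d(p(t),p)=O(\varepsilon_i)$. For large $i$, the point $p(t)$ never reaches $\partial B$. Hence the construction reaches $t=1$, and $p(1)\in X_1$ tends to $p$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.} Write $\Omega=(\omega_-,\omega_+)$.

Suppose that $\omega_-(X)=\omega_+(X)$. Lemma \ref{close}, applied to $X(s)$ and $X(-s)$, gives paths $c_i^+$ of bounded weighted length from $X(s_i^+)$ to $X(s_i^-)$, with $s_i^\pm\to\pm\infty$. Taking $c_i^-$ constant equal to $X(s_i^-)$, we get $c_i^+(1)=c_i^-(1)$, which contradicts Lemma \ref{rigid}. So $\Omega$ takes values in $\mathcal P$.

Suppose next that $\Omega(X)=\Omega(\tilde X)$. Lemma \ref{close} gives paths $c_i^\pm$ from $X$ to $\tilde X$ at both ends. By Theorem \ref{t1}, the soliton arc joining $c_i^-(1)$ to $c_i^+(1)$ lies in $\tilde X(\R)$, which is a closed set. Lemma \ref{rigid} then gives $X(0)\in\tilde X(\R)$. The origin of $s$ is arbitrary, so $X$ and $\tilde X$ are the same curve. Their orientations agree because $\omega_-\neq\omega_+$. Hence $\Omega$ is injective.

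By Lemma \ref{decay}, the soliton arcs with endpoints in a compact set have bounded length. Thus the flow defined by \eqref{sol} on the unit tangent bundle is free and proper, and $\mathcal S$ is a manifold of dimension $2n-2$. Given $\varepsilon>0$, let $Q$ be as in Lemma \ref{diam}. For initial data in a compact set, there is $S$ such that $X(s)\notin Q$ for $|s|\geq S$. Then
$$\|\omega_\pm(X)-\pi(\Psi(X(\pm S)))\|\leq\varepsilon.$$
So $\omega_\pm$ are locally uniform limits of continuous functions of the initial data, and $\Omega$ is continuous. Moreover, every soliton with $\|\omega_+-\omega_-\|>\varepsilon$ meets $Q$. Hence $\Omega:\mathcal S\to\mathcal P$ is proper.

By invariance of domain, $\Omega$ is an open map, and its image is closed because $\Omega$ is proper. The manifold $\mathcal P$ is connected, since it fibres over $\Sn$ with fibre $\R^{n-1}$. Therefore $\Omega$ is a homeomorphism onto $\mathcal P$.

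Finally, let $X$ and $\tilde X$ be solitons with $X(-1)=\tilde X(-1)=p$ and $\omega_+(X)=\omega_+(\tilde X)$. Lemma \ref{close} and the second alternative of Lemma \ref{rigid} show that $X(0)\in\tilde X([-1,\infty))$. By Theorem \ref{t1}, $X=\tilde X$. So $\omega_+$ defines a continuous injective map from the unit sphere of $T_p\Hn$ to $\Sn$. By invariance of domain, this map is onto. \hfill$\square$

\section{Some Soliton Solutions to the CSF on $\Hn$}

We first show that the solitons of $\Hn$ do not reduce to those of lower dimension.

\begin{proposition}
The linear span of a soliton $X$ is the smallest $A$-invariant subspace $U\subset\R^{n+1}_1$ that contains the null directions $\omega_-(X)$ and $\omega_+(X)$.
\end{proposition}

\begin{proof}
The span of $X$ is $A$-invariant by \eqref{lin}. Hence it contains $\Psi\circ X$, the two null directions, and therefore $U$. Conversely, $\Hn\cap U$ is totally geodesic and invariant under $\varphi_t$. It contains a soliton with the same $\omega_\pm$ as $X$: this follows from Theorem \ref{t3} if $\dim U\geq3$, and $\Hn\cap U$ is itself such a soliton if $\dim U=2$. By uniqueness, this soliton is $X$.
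\end{proof}

If $A$ has $n+1$ distinct eigenvalues, it has only finitely many invariant subspaces. In that case, an open dense set of solitons lies in no proper totally geodesic submanifold. Such matrices exist for every $n$.

We conclude with the list of solitons of $\mathbb H^2$ given by Theorems \ref{t2} and \ref{t3}. We disregard orientation, and we identify solitons that differ by an isometry commuting with $\varphi_t$. Such an isometry commutes with $\Psi$, so it suffices to list the pairs $\{\omega_-,\omega_+\}$ up to its action. For $n=2$ we have $A^3=\frac12(\tr A^2)A$, so the coefficient in Theorem \ref{t2} ii) is $1+\spn{A^2\xi,A^2\xi}=1-\frac12\tr A^2$. In the last two cases we use the upper half plane.

\begin{itemize}
\item[i)] {\it Rotation with angular speed $a>0$.} Here $\Fix=\emptyset$. There is exactly one soliton for each value in $(0,\pi]$ of the angle between $\omega_-$ and $\omega_+$, seen from the centre. At both ends, $k=1+(1+a^2)/(2s^2)+o(s^{-2})$.

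\item[ii)] {\it Parabolic field $K=\partial_x$.} Here $\Fix=\{\infty\}$. There is exactly one soliton for each pair $\{0,l\}$, $0<l\leq\infty$. Only the soliton with $l=\infty$ has an end where $k\to0$. At all the other ends, $k=1+1/(2s^2)+o(s^{-2})$.

\item[iii)] {\it Hyperbolic field $K=a(x\partial_x+y\partial_y)$, $a>0$.} Here $\Fix=\{0,\infty\}$, and the pair $\{0,\infty\}$ gives the axis. Exactly two solitons have $k\to0$ at just one end, namely those of the pairs $\{1,0\}$ and $\{1,\infty\}$. The remaining solitons correspond to the pairs $\{1,l\}$ with $l\leq-1$ or $l>1$. At each end not corresponding to a point of $\Fix$, we have $k=1+(1-a^2)/(2s^2)+o(s^{-2})$. For $a=1$ and $l=-1$, the soliton is the horocycle $y=1$, the solution of constant curvature that appears in \cite{ST,WX}.
\end{itemize}

\end{document}
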